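\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lambdahat}{\hat{\lambda}}
\newcommand{\omegahat}{\hat{\omega}}
\newcommand{\uA}{\mathbf{A}}
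\newcommand{\ub}{\mathbf{b}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}

\begin{document}

\baselineskip=17pt

\title[Uniform exponents and transcendence degree]
{On uniform exponents of approximation and large transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1,\xi_1,\dots,\xi_n$ be real numbers, linearly independent over
the algebraic numbers, and let $2\le q\le n$. Suppose that, for every
$\omega$ and all large $X$, there are $n+1-q$ independent integer
linear forms of height at most $X$ whose absolute values at
$(1,\xi_1,\dots,\xi_n)$ are at most $X^{-\omega}$. We show that at
least $\log(n+1)/\log q$ of these numbers are algebraically
independent, and that this is best possible for all $n$ and $q$. This
extends Gel'fond's criterion in bounded degree to arbitrary
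transcendence degree, with no hypothesis on common zeros. We also show
that the least transcendence degree of a point with $n+1$ linearly
independent coordinates and uniform exponent of simultaneous
approximation $1$ is $\lceil\log_2(n+1)\rceil$. Both results hold
above explicit finite thresholds. In the second one, the threshold is
$(\sqrt5-1)/2$ when the algebraic relations are generated by quadratic
ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $n\ge 2$ be an integer and let $\Xi=(1,\xi_1,\dots,\xi_n)$ be a
point of $\bR^{n+1}$. We write $\lambdahat(\Xi)$ for the supremum of
the numbers $\lambda$ such that, whenever $X$ is large enough, some
non-zero point $\ux=(x_0,\dots,x_n)\in\bZ^{n+1}$ satisfies
\begin{equation*}
 \max_{0\le j\le n}|x_j|\le X
 \et
 \max_{1\le j\le n}|x_0\xi_j-x_j|\le X^{-\lambda}.
\end{equation*}
This exponent lies in $[1/n,1]$ unless $\Xi$ is rational. For an
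integer $q$ with $2\le q\le n$, we write $\omegahat^{(q)}(\Xi)$ for
the supremum of the numbers $\omega$ such that, whenever $X$ is large
enough, the system
\begin{equation}
 \label{def:omega}
 \max_{0\le j\le n}|x_j|\le X
 \et
 |x_0+x_1\xi_1+\cdots+x_n\xi_n|\le X^{-\omega}
\end{equation}
has $n+1-q$ linearly independent solutions in $\bZ^{n+1}$. Like the
intermediate exponents of M.~Laurent \cite{La}, it measures how well
$\Xi$ is approximated by rational subspaces of $\bR^{n+1}$, here of
dimension $q$. For $q=n$ it is the usual dual exponent
$\omegahat(\Xi)$.

Algebraic relations between the coordinates of $\Xi$ restrict these
exponents. For a transcendental real number $\xi$, H.~Davenport and
W.~M.~Schmidt proved in \cite{DS} that
\begin{equation}
 \label{ineq:DS}
 \lambdahat(1,\xi,\xi^2)\le \frac{1}{\gamma}
 \et
 \omegahat(1,\xi,\dots,\xi^n)\le 2n-1,
\end{equation}
where $\gamma=(1+\sqrt5)/2$. D.~Roy showed in \cite{Ra} that the first
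bound is attained, and in \cite{Rb} that the values of
$\lambdahat(1,\xi,\xi^2)$ are dense in $[1/2,1/\gamma]$. The largest
value of $\lambdahat$ has since been found on conics \cite{Rc} and on
quadratic hypersurfaces \cite{PR}.

The second bound in \eqref{ineq:DS} is a form of Gel'fond's criterion
\cite{Ge}. It implies that a point $\Xi$ with linearly independent
coordinates and $\omegahat(\Xi)=\infty$ generates a field of
transcendence degree at least $2$. One cannot go further with a single
linear form. Indeed, A.~Khintchine \cite{Kh} found points
$(1,\xi_1,\xi_2)$ with linearly independent coordinates and
$\omegahat=\infty$, and this exponent remains infinite when we append
to them any number of elements of $\bQ(\xi_1,\xi_2)$ (see also
Chapter V of \cite{Cas}, and \cite{KMWW} for recent developments). For
this reason, the criteria for large transcendence degree, such as that
of P.~Philippon \cite{Ph}, require that the small polynomials have no
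common zero near $\Xi$, or only finitely many. Our main result shows
that it is enough to count the small linear forms, and gives exactly
the transcendence degree that follows.

Throughout the paper, $t$ is the transcendence degree of the field
$K=\bQ(\xi_1,\dots,\xi_n)$, and $Z$ is the smallest algebraic subset
of $\bP^n(\bC)$ defined over $\bQ$ which contains the class $[\Xi]$ of
$\Xi$. Its dimension is $t$, and we denote its degree by $d$.

\begin{theoremA}
Let $2\le q\le n$, and suppose that the coordinates of $\Xi$ are
linearly independent over the field $\Qbar$ of algebraic numbers. If
$\omegahat^{(q)}(\Xi)>((2t+5)d)^{2t+7}$, then
\begin{equation*}
 n+1\le q^{\,t}.
\end{equation*}
Moreover, the least value of $t$ among all such points with
$\omegahat^{(q)}(\Xi)=\infty$ is equal to
$\lceil \log(n+1)/\log q\rceil$.
\end{theoremA}

For $q=n$, this gives back the bound $t\ge2$. As far as we know, no
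larger bound had been derived from the size of a uniform exponent
alone.

We now turn to $\lambdahat$. A.~Po\"els \cite{Po} gave a general
construction of points with $\lambdahat(\Xi)=1$ on sets which contain
enough rational lines, such as Segre varieties and Grassmannians. Our
second result is a necessary condition for the existence of such
points. For each integer $D\ge2$, let $\lambda_D$ be the positive root
of $x^2=(D-1)(1-x)$. We have $\lambda_D<1$ and $\lambda_2=1/\gamma$.

\begin{theoremB}
Suppose that the coordinates of $\Xi$ are linearly independent over
$\bQ$ and that $Z$ is the zero set of a family of forms of degree at
most $D$ with rational coefficients. If $\lambdahat(\Xi)>\lambda_D$
then, for each $m\ge1$, the monomials of degree at most $m$ in
$\xi_1,\dots,\xi_n$ span over $\bQ$ a space of dimension at most
$(m+1)^t$. In particular, $n+1\le 2^t$.
\end{theoremB}

Thus the first bound in \eqref{ineq:DS} persists at every such point
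for which $Z$ is an intersection of quadrics and $n\ge 2^t$. By
\cite{Ra}, the threshold $\lambda_2$ cannot be lowered. When
$\lambdahat(\Xi)=1$, nothing needs to be known about $Z$.

\begin{maincorollary}
Suppose that the coordinates of $\Xi$ are linearly independent over
$\bQ$ and that $\lambdahat(\Xi)=1$. Then
\begin{itemize}
 \item[(a)] at least $\log_2(n+1)$ of the numbers $\xi_1,\dots,\xi_n$
 are algebraically independent,
 \item[(b)] all of them are algebraically independent, unless they
 satisfy a non-trivial polynomial relation over $\bQ$ of degree at
 most $(n-1)!$.
\end{itemize}
The bound in {\rm(a)} is optimal for each $n\ge2$, and the bound in
{\rm(b)} for each $n\ge3$.
\end{maincorollary}

In both theorems, the hypothesis yields a chain of subvarieties of $Z$
which approaches $[\Xi]$ and whose members have a small linear span.
If $n$ is too large, we find a non-constant rational function on $Z$
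which is constant along every such chain, and this is a contradiction.
The function comes from a bound for the number of solutions of linear
differential equations along non-commuting derivations, which we
prove by reduction modulo primes.

The principle that a variety connected by curves of small degree is
bounded is due to Nadel \cite{Na}, Campana \cite{Cam} and
Koll\'ar, Miyaoka and Mori \cite{KMM}. On Lie groups, the finiteness
of the solution spaces in question was proved by Antonelli and Le
Donne \cite{AL}. The graded Lie algebra of \S\ref{section:derivations}
comes from Tanaka's symbol algebra \cite{Ta}, and Lemma
\ref{lemma:charp} is modelled on Steinberg's tensor product theorem
\cite{St}.

The threshold in Theorem A has not been optimized, and we do not know
whether it can be made independent of $d$. Our method also says
nothing new on the best possible constant in the second inequality of
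\eqref{ineq:DS}.

\section{Notation and results from elimination theory}
\label{section:notation}

The norm $\|\cdot\|$ of a vector or of a polynomial is the largest
absolute value of its coordinates or coefficients. We put $\xi_0=1$.
For a subfield $F$ of $\bC$, we denote by $\overline F$ its algebraic
closure in $\bC$, and we define
\begin{equation*}
 \rk_F(\Xi)=\dim_F(F\xi_0+\cdots+F\xi_n).
\end{equation*}

A {\it variety} means a non-empty algebraic subset of $\bP^n(\bC)$
which is defined and irreducible over $\bQ$. Let $Y$ be a variety of
dimension $r$. Its Chow form $\Phi$ is a polynomial in $r+1$ groups of
$n+1$ variables, of degree $\deg Y$ in each group. We normalize it to
have coprime integer coefficients. Let $S_0,\dots,S_r$ be generic
skew-symmetric matrices of size $n+1$. We define
\begin{equation*}
 h(Y)=\log\|\Phi\|
 \et
 v(Y)=-\log\|\Phi(S_0\Xi,\dots,S_r\Xi)\|,
\end{equation*}
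the second norm being that of a polynomial in the entries of the
$S_i$. Thus $h(Y)\ge0$ and $v(Z)=+\infty$.

The non-zero coefficients of $\Phi(S_0\ux,\dots,S_r\ux)$ are integer
forms in $\ux$ of degree $(r+1)\deg Y$, whose set of common zeros is
$Y$. We call them the {\it Chow equations} of $Y$. Each Chow equation
$Q$ satisfies
\begin{equation}
 \label{ineq:Chow}
 \log\|Q\|\le h(Y)+O(1)
 \et
 \log|Q(\Xi)|\le -v(Y).
\end{equation}
Here and in the next lemma, $O(1)$ is bounded in terms of $\Xi$ and of
the degrees involved.

We need the following consequence of Propositions 4.7, 4.11 and 4.13
of Yu.~Nesterenko \cite{Ne}. The logarithm of the absolute value of
$Y$ at $\Xi$, as defined there, is $-v(Y)-h(Y)+O(1)$.

\begin{lemma}
\label{lemma:elim}
Let $Y$ be a variety.
\begin{itemize}
\item[(a)] Let $Q$ be a non-constant integer form of degree at most
$\delta$ which does not vanish identically on $Y$, and put
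$B=\delta h(Y)+(\deg Y)\log\|Q\|$. The components $Y'_j$ over $\bQ$ of
$Y\cap\{Q=0\}$ satisfy, for suitable positive integers $k_j$,
\begin{gather*}
 \sum_j k_j\deg Y'_j\le\delta\deg Y,
 \qquad
 \sum_j k_jh(Y'_j)\le B+O(1),\\
 \sum_j k_jv(Y'_j)\ge\min\{v(Y),-\log|Q(\Xi)|\}-2B-O(1).
\end{gather*}
When $\dim Y=0$, this holds with empty sums.
\item[(b)] If $Y$ runs through a sequence of varieties of bounded
degree with $v(Y)\to\infty$, then the distance from $[\Xi]$ to $Y$ in
$\bP^n(\bC)$ tends to $0$.
\end{itemize}
\end{lemma}

\section{Modules over nilpotent Lie algebras}
\label{section:nilpotent}

We begin in positive characteristic. Let $\kappa$ be an infinite field
of characteristic $p$, and let $u_1,\dots,u_r$ be group homomorphisms
from $(\kappa,+)$ to some $\GL_m(\kappa)$ with polynomial entries. Let
$H$ be the group generated by their images, and let $R$ be the ring of
functions $H\to\kappa$ which are polynomials in the matrix entries. We
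denote by $W$ the space of all $f\in R$ such that, for each $x\in H$
and each $i$, the polynomial $s\mapsto f(xu_i(s))$ has degree less
than $p$.

\begin{lemma}
\label{lemma:charp}
Let $g_1,\dots,g_N\in R$ be linearly independent over $\kappa$. If
$f_1,\dots,f_N\in W$ satisfy $f_1g_1^p+\cdots+f_Ng_N^p=0$, then they
are all zero.
\end{lemma}

\begin{proof}
For $y\in H$, let $J_y$ be the ideal of $R$ generated by the $p$-th
powers of the functions which vanish at $y$. We claim that
$W\cap J_y=0$.

Fix $i$. Each $f\in R$ has a unique expansion
$f(xu_i(s))=\sum_k f^{(k)}(x)s^k$ with $f^{(k)}\in R$, and
$f\mapsto\sum_k f^{(k)}S^k$ is a ring homomorphism from $R$ to $R[S]$.
It sends any $p$-th power $g^p$ to a polynomial congruent to $g^p$
modulo $S^p$. So, if $f\in J_y$, then $f^{(k)}\in J_y$ for each $k<p$.
If moreover $f\in W$, the other coefficients are zero, and therefore
the function $x\mapsto f(xu_i(s))$ belongs to $J_y$ for each
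$s\in\kappa$. Right translations being automorphisms of $R$, this
means that $f\in J_{yu_i(s)}$. By iteration, $f$ belongs to $J_x$ for
every $x\in H$. Thus $f$ vanishes everywhere, which proves the claim.

For each $y\in H$ we have $g_k^p\equiv g_k(y)^p$ modulo $J_y$, so the
claim gives $\sum_k g_k(y)^pf_k=0$. There are points $y_1,\dots,y_N$
with $\det(g_k(y_l))\neq0$. The determinant $\det(g_k(y_l)^p)$ is the
$p$-th power of this one, and the conclusion follows.
\end{proof}

\begin{proposition}
\label{prop:nilpotent}
Let $M=M_0\oplus\cdots\oplus M_\ell$ be a graded vector space of
finite dimension over a field $E$ of characteristic $0$. Let
$a_1,\dots,a_r$ be endomorphisms of $M$ of degree one which generate a
Lie algebra $\gn$ of dimension at most $t$. Suppose that a vector
$\uv\in M$ lies in no proper subspace stable under $a_1,\dots,a_r$
and that, for some integer $q\ge2$, we have $a_i^q\uv=0$ for
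$i=1,\dots,r$. Then $\dim M\le q^t$.
\end{proposition}

\begin{proof}
Put $u_i(S)=\exp(Sa_i)$. By a {\it word} we mean a product
$w=u_{i_1}(S_1)\cdots u_{i_m}(S_m)$, viewed as a polynomial in
independent indeterminates $S_1,\dots,S_m$. For $j\ge1$, let $N_j$ be
the subspace of $M^{\otimes j}$ spanned by the coefficients of the
polynomials $(w\uv)^{\otimes j}$, where $w$ runs through all words.
Put $\chi(j)=\dim N_j$, so that $\chi(1)=\dim M$.

By the Baker--Campbell--Hausdorff formula, the values of a word on
$E^m$ lie in $\exp(\gn)$. So $N_j$ is contained in the span of the
coefficients of the polynomial map $z\mapsto(\exp(z)\uv)^{\otimes j}$
on $\gn$. This map has degree at most $\ell j$, hence
\begin{equation}
 \label{ineq:upper}
 \chi(j)\le(\ell j+1)^t.
\end{equation}
We claim that, on the other hand,
\begin{equation}
 \label{ineq:super}
 \chi(j+p)\ge\chi(1)\chi(j)
 \quad\mbox{for each prime $p>j(q-1)$.}
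\end{equation}

To prove this, fix $j$ and $p$. Our data are defined over a finitely
generated field, which embeds in a finite extension of $\bQ_p$, and
$\chi$ is not affected by extension of scalars. So we may assume that
$E$ is a finite extension of $\bQ_p$. Let $\cO$ be its ring of
integers and $\kappa$ an algebraic closure of its residue field. Let
$\Lambda_j$ be the $\cO$-module spanned by the coefficients of all
$(w\uv)^{\otimes j}$. Letting $\gn$ act on $M^{\otimes j}$ by
Leibniz's rule, these coefficients are the vectors
\begin{equation*}
 \frac{a_{i_1}^{k_1}}{k_1!}\cdots\frac{a_{i_m}^{k_m}}{k_m!}\,
 \uv^{\otimes j}.
\end{equation*}
They form a finite set because of the grading. Thus $\Lambda_j$ is
free of rank $\chi(j)$, and it is stable under each $a_i^k/k!$. Define
$\Lambda_1$ in the same way.

The $u_i$ then induce polynomial one-parameter groups acting on the
direct sum of $\Lambda_1\otimes\kappa$ and $\Lambda_j\otimes\kappa$.
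Define $H$, $R$ and $W$ accordingly, and let $\uv_1$ and $\uv_j$ be
the images of $\uv$ and $\uv^{\otimes j}$ in these two summands. Since
$\kappa$ is infinite, the orbit $H\uv_j$ spans
$\Lambda_j\otimes\kappa$. So the coordinates of $x\uv_j$ are $\chi(j)$
linearly independent functions $f_l$ of $x\in H$. They belong to $W$
because $(u_i(S)\uv)^{\otimes j}$ has degree at most $j(q-1)<p$.
Likewise, the coordinates of $x\uv_1$ are $\chi(1)$ linearly
independent functions $g_k$.

By Lemma \ref{lemma:charp}, the products $f_lg_k^p$ are linearly
independent. They occur among the coordinates of
$x\uv_j\otimes(x\uv_1)^{\otimes p}$. As $x$ runs through $H$, these
tensors therefore span a space of dimension at least $\chi(1)\chi(j)$.
This space is spanned by the reductions of the coefficients of the
polynomials $(w\uv)^{\otimes(j+p)}$, and those coefficients lie in
$N_{j+p}\cap(\Lambda_j\otimes\Lambda_1^{\otimes p})$. Since reduction
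does not increase the rank, we obtain \eqref{ineq:super}.

Finally, put $j_0=1$ and $j_{k+1}=j_k+p_k$, where $p_k$ is the least
prime larger than $j_k(q-1)$. By the prime number theorem,
$j_{k+1}/j_k$ tends to $q$. The estimates \eqref{ineq:upper} and
\eqref{ineq:super} give
$\chi(1)^{k+1}\le\chi(j_k)\le(\ell j_k+1)^t$. Taking $k$-th roots and
letting $k\to\infty$, we get $\chi(1)\le q^t$.
\end{proof}

\section{Differential equations along several derivations}
\label{section:derivations}

In this section, a derivation of a field $E$ acts on $E^{n+1}$
coordinate by coordinate.

\begin{proposition}
\label{prop:derivations}
Let $E/k$ be an extension of fields of characteristic $0$ and of
transcendence degree $t$. Let $\Delta$ be a set of $k$-derivations of
$E$, and let $C$ be the subfield of $E$ on which they all vanish. Let
$q\ge2$, and let $\uv\in E^{n+1}$ be a non-zero vector such that, for
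each $\partial\in\Delta$, the vectors
$\uv,\partial\uv,\dots,\partial^q\uv$ are linearly dependent over $E$.
Then the coordinates of $\uv$ span over $C$ a space of dimension at
most $q^t$.
\end{proposition}

\begin{proof}
For $j\ge0$, let $V_j$ be the $E$-span of the vectors
$\partial_1\cdots\partial_i\uv$ with $0\le i\le j$ and
$\partial_1,\dots,\partial_i\in\Delta$. Put $V_{-1}=0$, and define
\begin{equation*}
 V=\bigcup_{j\ge0}V_j
 \et
 M=\bigoplus_{j\ge0}V_j/V_{j-1}.
\end{equation*}
The rule $\partial(c\uw)=c\,\partial\uw+\partial(c)\uw$ shows that
each $\partial\in\Delta$ maps $V_j$ into $V_{j+1}$ and induces an
$E$-linear endomorphism $a_\partial$ of $M$ of degree one. The vector
$\uv\in V_0$ generates $M$ under these endomorphisms, and so under
finitely many of them. By hypothesis, for each $\partial$ there is an
index $j\le q$ with $\partial^j\uv\in V_{j-1}$. Hence
$a_\partial^q\uv=0$.

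For $s\ge1$, let $\cL_s$ be the $E$-span of the iterated brackets of
at most $s$ elements of $\Delta$, and put $\cL_0=0$. These spaces form
an increasing sequence inside the space of $k$-derivations of $E$,
which has dimension $t$. An element of $\cL_s$ maps each $V_j$ into
$V_{j+s}$, and so induces an endomorphism of $M$ of degree $s$. This
defines an $E$-linear map on $\cL_s$ which vanishes on $\cL_{s-1}$ and
sends a bracket of $s$ elements of $\Delta$ to the same bracket of the
corresponding $a_\partial$. Consequently, the Lie algebra generated by
the $a_\partial$ has dimension at most
$\sum_s\dim(\cL_s/\cL_{s-1})\le t$. Proposition \ref{prop:nilpotent}
then gives $\dim V=\dim M\le q^t$.

Let $\ub_1,\dots,\ub_m$ be the basis of $V$ in reduced echelon form.
For $\partial\in\Delta$, the vector $\partial\ub_i$ belongs to $V$ and
all its pivot coordinates vanish, so it is zero. Thus each $\ub_i$
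lies in $C^{n+1}$. If we write $\uv=c_1\ub_1+\cdots+c_m\ub_m$, the
coordinates of $\uv$ belong to $Cc_1+\cdots+Cc_m$, and $m\le q^t$.
\end{proof}

\begin{example}
\label{example1}
Take $k=\bQ$, $E=\bQ(x,y,z)$ and
$\Delta=\{\partial_x,\ \partial_y+x\partial_z\}$, so that $C=\bQ$. The
squares of both derivations annihilate the $2^3$ independent elements
\begin{equation*}
 1,\quad x,\quad y,\quad z,\quad xy,\quad xz,\quad y(z-xy),\quad
 z(z-xy).
\end{equation*}
Their bracket is $\partial_z$, and $\partial_z^2$ does not annihilate
the last element. So the bound is attained although the order of the
equations increases under brackets.
\end{example}

\section{Chains of subvarieties}
\label{section:chains}

In this section, the coordinates of $\Xi$ are linearly independent
over $\Qbar$, so that $t\ge1$, and $q\ge2$ is an integer.

\begin{proposition}
\label{prop:theta}
Suppose that $n+1>q^t$. Then there is a transcendental number
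$\theta\in K$ which is algebraic over every subfield $F$ of $\bC$ with
$\rk_F(\Xi)\le q$.
\end{proposition}

\begin{proof}
Choose an infinite sequence of complex numbers $u_1,u_2,\dots$ which
are algebraically independent over $K$, and put
\begin{equation*}
 k=\overline{\bQ(u_1,u_2,\dots)}
 \et
 E=\overline{K(u_1,u_2,\dots)}.
\end{equation*}
The extension $E/k$ has transcendence degree $t$. Let $\cF$ be the set
of algebraically closed fields $F$ with $k\subseteq F\subseteq E$ and
$\rk_F(\Xi)\le q$. It contains $E$. Let $\Delta$ consist of all
derivations of $E$ which vanish on at least one member of $\cF$. An
element of $E$ killed by all $F$-derivations is algebraic over $F$, so
the field of constants $C$ of $\Delta$ is the intersection of the
members of $\cF$.

For $F\in\cF$, the point $\Xi$ lies in the $E$-span of $q$ vectors of
$F^{n+1}$, and this span is stable under each $F$-derivation. Thus
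Proposition \ref{prop:derivations} applies with $\uv=\Xi$, and shows
that $\xi_0,\dots,\xi_n$ are linearly dependent over $C$. Let $m$ be
the least index for which $\xi_0,\dots,\xi_m$ are so. Then there is a
unique relation
\begin{equation*}
 \xi_m=c_0\xi_0+\cdots+c_{m-1}\xi_{m-1}
 \quad\mbox{with}\quad c_0,\dots,c_{m-1}\in C.
\end{equation*}
At least one of its coefficients is transcendental. We call it
$\theta$.

An automorphism of $E$ over $K$ which permutes the $u_i$ also permutes
the members of $\cF$. So it preserves $C$ and, by uniqueness of the
relation, it fixes $\theta$. Using the automorphisms which fix every
$u_i$, we deduce that $\theta\in K(u_1,u_2,\dots)$. As a rational
function, $\theta$ involves finitely many $u_i$ and is invariant under
all their permutations. Hence $\theta\in K$.

Now let $F$ be any subfield of $\bC$ with $\rk_F(\Xi)\le q$. Replacing
$F$ by a subfield, we may assume that it is finitely generated. Choose
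in $F$ a transcendence basis $y_1,\dots,y_s$ of $KF$ over $K$. There
is a $K$-embedding of $KF$ into $E$ which sends $y_i$ to $u_i$ for
each $i\le s$. Since it fixes $\Xi$ and $\theta$, we may assume that
\begin{equation*}
 \bQ(u_1,\dots,u_s)\subseteq F\subseteq\overline{K(u_1,\dots,u_s)}.
\end{equation*}
The algebraic closure of $F(u_{s+1},u_{s+2},\dots)$ then belongs to
$\cF$, and so contains $\theta$. Since $u_{s+1},u_{s+2},\dots$ are
algebraically independent over $F(\theta)$, we conclude that $\theta$
is algebraic over $F$.
\end{proof}

The next lemma transfers this property from $\Xi$ to the points of a
Zariski open subset of $Z$. The point $\Xi$ is viewed as a column.

\begin{lemma}
\label{lemma:special}
Suppose that $n+1>q^t$, and let $\theta$ be as in Proposition
\ref{prop:theta}. There is a non-zero element $b$ of
$\bQ[\xi_1,\dots,\xi_n]$ such that the ring
$R=\bQ[\xi_1,\dots,\xi_n,1/b]$ contains $\theta$ and has the following
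property. For each rational $(n+1-q)\times(n+1)$ matrix $A$ of maximal
rank, the ideal of $R$ generated by the entries of $A\Xi$ contains
$P(\theta)$ for some non-zero polynomial $P\in\bQ[T]$.
\end{lemma}

\begin{proof}
Let $\uA$ be a matrix of indeterminates of that size. Let
$\mathcal{Y}$ be an algebraic set of matrices, defined and irreducible
over $\bQ$, which contains a matrix of maximal rank, and let
$\gp\subset\bQ[\uA]$ be its ideal. We claim that there is a polynomial
$P\in\bQ[\uA,T]$ outside of $\gp[T]$ such that
\begin{equation}
 \label{eq:membership}
 P(\uA,\theta)\in\mathfrak{a},
\end{equation}
where $\mathfrak{a}$ is the ideal of $K[\uA]$ generated by $\gp$ and
by the entries of $\uA\Xi$.

Otherwise, $\mathfrak{a}$ does not meet the multiplicative set of all
$P(\uA,\theta)$ with $P\notin\gp[T]$. So it is contained in a prime
ideal which does not meet this set either. The quotient of $K[\uA]$ by
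that prime embeds in $\bC$ over $K$. The image $A_0$ of $\uA$ belongs
to $\mathcal{Y}$ and satisfies $A_0\Xi=0$, while $P(A_0,\theta)\neq0$
for each $P\notin\gp[T]$. It follows that $A_0$ has maximal rank and
that $\theta$ is transcendental over the field $F$ generated by the
entries of $A_0$. As $\rk_F(\Xi)\le q$, this contradicts the choice of
$\theta$ and proves the claim.

The matrices $A\in\mathcal{Y}$ for which $P(A,T)$ is the zero
polynomial form a proper algebraic subset of $\mathcal{Y}$ defined
over $\bQ$. We apply the claim to the space of all matrices, then to
those components of this subset which contain a matrix of maximal
rank, and so on. The dimension drops at each step. We thus get
finitely many pairs $(\mathcal{Y},P)$ such that every matrix $A$ of
maximal rank satisfies $A\in\mathcal{Y}$ and $P(A,T)\neq0$ for one of
them. The corresponding relations \eqref{eq:membership}, written in
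terms of the generators of $\mathfrak{a}$, involve finitely many
elements of $K$. We choose $b$ so that $R$ contains these elements and
$\theta$, and we conclude by substituting $A$ for $\uA$.
\end{proof}

\begin{proposition}
\label{prop:chain}
Let $(Y_k)$ be a sequence of varieties contained in $Z$, each of which
lies in a linear subspace of $\bP^n(\bC)$ of dimension at most $q-1$
defined over $\bQ$. Suppose that there are points
$z_k\in Y_k\cap Y_{k+1}$ which converge to $[\Xi]$. Then
$n+1\le q^t$.
\end{proposition}

\begin{proof}
Assume that $n+1>q^t$, and let $\theta$ and $R$ be as in Lemma
\ref{lemma:special}. Then $R$ is the coordinate ring over $\bQ$ of an
affine open subset $U$ of $Z$ containing $[\Xi]$. In this way,
$\theta$ defines a continuous function $\phi$ on $U$ with
$\phi([\Xi])=\theta$.

For large $k$, we have $z_k\in U$, and the functions of $R$ which
vanish on $Y_k\cap U$ form a prime ideal. This ideal contains the
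entries of $A\Xi$ for some matrix $A$ as in the lemma. So it contains
$P_k(\theta)$ for some monic irreducible polynomial $P_k\in\bQ[T]$.
Since $\phi(z_k)$ is a common root of $P_k$ and $P_{k+1}$, the
polynomials $P_k$ are eventually all equal to one polynomial $P$.
Letting $k\to\infty$ in $P(\phi(z_k))=0$, we find $P(\theta)=0$. This
is impossible since $\theta$ is transcendental.
\end{proof}

\section{Construction of points with small transcendence degree}
\label{section:construction}

The following construction with interlaced lacunary series is in the
spirit of \cite{Kh}. For $q=2$, the existence of points with
$\lambdahat=1$ on the Segre variety is also a special case of Theorem
1.1 of \cite{Po}. Fix an integer $s\ge2$ and define
\begin{equation*}
 \eta_i=\sum_{l\ge1,\ l\equiv i\bmod s}2^{-l!}
 \qquad(1\le i\le s).
\end{equation*}

\begin{proposition}
\label{prop:construction}
The numbers $\eta_1,\dots,\eta_s$ are algebraically independent. Let
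$2\le q\le n$, and suppose that $1,\xi_1,\dots,\xi_n$ are distinct
monomials in $\eta_1,\dots,\eta_s$ with all exponents less than $q$.
Then $\omegahat^{(q)}(\Xi)=\infty$. If $q=2$, we also have
$\lambdahat(\Xi)=1$.
\end{proposition}

\begin{proof}
For $k\ge s$, let $\eta_{i,k}\in(0,1)$ be the sum of the terms of
$\eta_i$ with $l\le k$. We have
\begin{equation}
 \label{eq:tails}
 \eta_i-\eta_{i,k}=
 \begin{cases}
 2^{-(k+1)!}+O(2^{-(k+2)!}) &\mbox{if $i\equiv k+1\bmod s$,}\\
 O(2^{-(k+2)!}) &\mbox{otherwise.}
 \end{cases}
\end{equation}
Suppose that a non-zero integer polynomial $P$ vanishes at
$(\eta_1,\dots,\eta_s)$, and take it of least degree $e$. Then, for
some $i$, its $i$-th partial derivative has a non-zero value $c$ at
that point. As $k\to\infty$ with $k+1\equiv i\bmod s$, we get
\begin{equation*}
 P(\eta_{1,k},\dots,\eta_{s,k})=-(c+o(1))2^{-(k+1)!}.
\end{equation*}
This is impossible because the left hand side is an integer multiple
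of $2^{-e\,k!}$. The first assertion follows.

Put $B_k=2^{qs\,k!}$, and let $i\equiv k+1\bmod s$. For each $j$, let
$e_j$ be the exponent of $\eta_i$ in $\xi_j$. By \eqref{eq:tails},
there are integers $b_j$ with $1\le b_j\le B_k$ such that
\begin{equation*}
 \xi_j=b_jB_k^{-1}\eta_i^{e_j}+O(2^{-(k+2)!})
 \qquad(0\le j\le n).
\end{equation*}
Whenever $e_j=e_{j'}$, this gives
\begin{equation*}
 |b_{j'}\xi_j-b_j\xi_{j'}|
 \ll B_k2^{-(k+2)!}\le B_{k+1}^{1-(k+2)/(qs)}.
\end{equation*}
Since the $e_j$ take at most $q$ values, at least $n+1-q$ of these
linear forms are independent. For any given $\omega$ and large $k$,
they solve \eqref{def:omega} for all $X$ with $B_k\le X<B_{k+1}$. Thus
$\omegahat^{(q)}(\Xi)=\infty$.

If $q=2$, put $Q_k=2^{1!+\cdots+k!}$. When each $\eta_i$ is replaced
by $\eta_{i,k}$, the point $Q_k\Xi$ becomes an integer point $\ux$
with $x_0=\|\ux\|=Q_k$ and
\begin{equation*}
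 \max_j|x_0\xi_j-x_j|\ll Q_k2^{-(k+1)!}=Q_{k+1}^{-1+o(1)}.
\end{equation*}
Hence $\lambdahat(\Xi)=1$.
\end{proof}

\begin{example}
\label{example2}
Let $\Xi$ consist of all $2^s$ monomials with exponents $0$ or $1$.
Then $Z$ is the Segre variety $(\bP^1)^s$, which has degree $s!$. A
general linear projection to $\bP^{s+1}$, given by an integer matrix
$A$, maps $Z$ birationally onto a hypersurface of degree $s!$. Let
$\Xi'$ be the multiple of $A\Xi$ with first coordinate $1$. Applying
$A$ to the above points $\ux$, we see that $\lambdahat(\Xi')=1$. The
last $s+1$ coordinates of $\Xi'$ satisfy a polynomial relation of
degree $s!$ and none of smaller degree. In particular, the coordinates
of $\Xi'$ are linearly independent over $\bQ$.
\end{example}

\section{Estimates for the exponents $\omegahat^{(q)}$}
\label{section:omega}

We first iterate Lemma \ref{lemma:elim}, and then prove Theorem A.

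\begin{lemma}
\label{lemma:cut}
Let $\delta\ge1$ be an integer and put $M=(2t+5)d\,\delta^{t+1}$. Let
$\tau$ be sufficiently large in terms of $\Xi$ and $\delta$, and let
$S\ge M^2\tau$. Suppose that a variety $Y\subseteq Z$ and a family
$\cQ$ of non-constant integer forms satisfy
\begin{gather*}
 \deg Y\le d,\qquad h(Y)\le\tau,\qquad v(Y)\ge S,\\
 \deg Q\le\delta,\qquad \log\|Q\|\le\tau,\qquad
 \log|Q(\Xi)|\le-S\qquad(Q\in\cQ).
\end{gather*}
Then there is a variety $Y'\subseteq Y$ on which all members of $\cQ$
vanish, with
\begin{equation*}
 \deg Y'\le d\,\delta^t,\quad h(Y')\le M\tau\et v(Y')\ge S/M.
\end{equation*}
\end{lemma}

\begin{proof}
For $0\le i\le t+1$, put $\sigma_i=S/(d\,\delta^i)-2iM\tau$. Since
$M\tau\le S/M$, we have $\sigma_i\ge(2t+5-2i)S/M\ge S/M$. Starting
from $Y_0=Y$, we construct varieties $Y_i\subseteq Y$ of dimension
$\dim Y-i$ such that
\begin{equation}
 \label{ineq:induction}
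 \deg Y_i\le d\,\delta^i,\quad
 h(Y_i)\le(2i+1)d\,\delta^i\tau
 \et
 v(Y_i)\ge\sigma_i\deg Y_i.
\end{equation}

Suppose that $Y_i$ has been constructed. Then $i\le t$. If all members
of $\cQ$ vanish on $Y_i$, we take $Y'=Y_i$. Otherwise we apply Lemma
\ref{lemma:elim} (a) to $Y_i$ and to a form $Q\in\cQ$ which does not
vanish on it. As $\tau$ is large, we have
$B+O(1)\le(2i+3)d\,\delta^{i+1}\tau\le M\tau$. Since
$S\ge\sigma_i\deg Y_i$, we obtain
\begin{equation*}
 \sum_jk_jv(Y'_j)\ge\sigma_i\deg Y_i-2M\tau
 \ge\sigma_{i+1}\,\delta\deg Y_i>0.
\end{equation*}
So the sum is not empty, and one of the components satisfies
$v(Y'_j)\ge\sigma_{i+1}\deg Y'_j$. We take it as $Y_{i+1}$. It
fulfills \eqref{ineq:induction}. The process stops because the
dimension decreases.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $M_1=(2t+5)d$ and $\omega=M_1^{2t+7}$, and assume that
$\omegahat^{(q)}(\Xi)>\omega$. For each large integer $k$, the system
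\eqref{def:omega} with $X=e^k$ provides $n+1-q$ independent linear
forms. We apply Lemma \ref{lemma:cut} to $Z$ and to these forms, with
$\delta=1$, $\tau=k$ and $S=\omega k$. It gives a variety
$Y_k\subseteq Z$, contained in a rational linear subspace of dimension
$q-1$, with
\begin{equation*}
 \deg Y_k\le d,\quad h(Y_k)\le M_1k\et v(Y_k)\ge\omega k/M_1.
\end{equation*}

We apply the lemma a second time, to $Y_k$ and to the Chow equations
of $Y_{k+1}$. By \eqref{ineq:Chow}, we may take $\delta=(t+1)d$,
$\tau=2M_1k$ and $S=\omega k/M_1$ when $k$ is large. The condition
$S\ge M^2\tau$ holds because now $M\le M_1^{t+2}$. We get varieties
$Y'_k\subseteq Y_k\cap Y_{k+1}$ of bounded degree with
$v(Y'_k)\to\infty$. By Lemma \ref{lemma:elim} (b), they contain points
$z_k$ converging to $[\Xi]$. Proposition \ref{prop:chain} then gives
$n+1\le q^t$.

In particular, if $\omegahat^{(q)}(\Xi)=\infty$, we have $t\ge s$
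where $s=\lceil\log(n+1)/\log q\rceil$. Conversely, we have $s\ge2$
and $q^s\ge n+1$. So Proposition \ref{prop:construction} provides a
point with $\omegahat^{(q)}(\Xi)=\infty$ and $t\le s$, whose
coordinates are linearly independent over $\Qbar$.
\end{proof}

\section{Estimates for the exponent $\lambdahat$}
\label{section:lambda}

For this exponent, the chain consists of lines. We obtain it by the
method of minimal points of \cite{DS}.

\begin{proposition}
\label{prop:lines}
Under the hypotheses of Theorem B, there is a sequence of distinct
rational points of $\bP^n$ converging to $[\Xi]$ such that the line
through any two consecutive ones is contained in $Z$.
\end{proposition}

\begin{proof}
Fix $\lambda$ with $\lambda_D<\lambda<\lambdahat(\Xi)$. Then
$\lambda>\lambda^2>(D-1)(1-\lambda)>0$, and so
\begin{equation}
 \label{ineq:lambda}
 \frac{\lambda^2}{1-\lambda}>D-1
 \et
 D(1-\lambda)<1.
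\end{equation}
Put $L(\ux)=\max_j|x_0\xi_j-x_j|$. There is a sequence $(\ux_i)$ of
primitive points of $\bZ^{n+1}$ such that $X_i=\|\ux_i\|$ increases
strictly, $L_i=L(\ux_i)$ decreases strictly, and $L(\ux)\ge L_i$ for
each non-zero integer point $\ux$ with $\|\ux\|<X_{i+1}$. The choice
of $\lambda$ gives $L_i\ll X_{i+1}^{-\lambda}$, where the implied
constants are independent of $i$. The classes $[\ux_i]$ are distinct
and converge to $[\Xi]$, which lies on no rational line. So the set
$I$ of indices $i$ for which $\ux_{i-1},\ux_i,\ux_{i+1}$ are linearly
independent is infinite. For $i\in I$, we have
\begin{equation*}
 1\le\|\ux_{i-1}\wedge\ux_i\wedge\ux_{i+1}\|
 \ll X_{i+1}L_iL_{i-1}\ll X_{i+1}^{1-\lambda}X_i^{-\lambda},
\end{equation*}
and therefore $L_i\ll X_i^{-\lambda^2/(1-\lambda)}$.

Fix finitely many integer forms of degree at most $D$ defining $Z$.
Let $G$ be one of them, of degree $e$. As $G(\Xi)=0$, we have
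$|G(\ux_i)|\ll X_i^{e-1}L_i$. By \eqref{ineq:lambda}, the integer
$G(\ux_i)$ thus vanishes for each large $i\in I$.

We claim that $G$ even vanishes on the plane $V_i$ spanned by
$\ux_{i-1}$ and $\ux_i$ when $i\in I$ is large. The lattice
$V_i\cap\bZ^{n+1}$ has a basis $\ub_1,\ub_2$ with
\begin{equation*}
 \|\ub_1\|\,\|\ub_2\|\ll\|\ux_{i-1}\wedge\ux_i\|
 \ll X_iL_{i-1}\ll X_i^{1-\lambda}.
\end{equation*}
Write $\ux_i=s_1\ub_1+s_2\ub_2$ with coprime integers $s_1,s_2$, and
suppose that the binary form $g=G(T_1\ub_1+T_2\ub_2)$ is not zero. It
is divisible by $s_2T_1-s_1T_2$ in $\bZ[T_1,T_2]$. If $s_2\neq0$, the
degree $m$ of $g$ in $T_1$ is then at least $1$, and $s_2$ divides the
coefficient of $T_1^mT_2^{e-m}$. This gives
\begin{equation*}
 |s_2|\,\|\ub_2\|\ll\|\ub_1\|^m\|\ub_2\|^{e-m+1}
 \le(\|\ub_1\|\,\|\ub_2\|)^e\ll X_i^{D(1-\lambda)}.
\end{equation*}
The resulting bound is trivial if $s_2=0$ and, by symmetry, it also
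holds for $|s_1|\,\|\ub_1\|$. So we get
$X_i\ll X_i^{D(1-\lambda)}$. By \eqref{ineq:lambda}, this is false for
large $i$, which proves the claim.

Finally, if $i<j$ are consecutive elements of $I$, then
$\ux_i,\dots,\ux_j$ all lie in $V_j$. So the points $[\ux_i]$ with
$i\in I$ large have the required property.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $([\uy_k])$ be the sequence given by Proposition \ref{prop:lines}.
Omitting finitely many terms, we may assume that each $\uy_k$ has
first coordinate $1$. The Zariski closure of this sequence is defined
over $\bQ$ and contains $[\Xi]$, so it is equal to $Z$. The components
of $Z$ over $\Qbar$ are conjugate, so each of them contains all the
rational points of $Z$. Hence $Z$ is irreducible over $\Qbar$, which
means that $K$ and $\Qbar$ are linearly disjoint over $\bQ$.

Fix $m\ge1$, and let $N$ be the dimension to be bounded. Complete
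$1,\xi_1,\dots,\xi_n$ with monomials of degree at most $m$ to a basis
$\Xi'\in\bR^N$ of their span over $\bQ$. Then $\Xi'=\mu(\Xi)$ for a
monomial map $\mu$ of degree at most $m$. The coordinates of $\Xi'$
generate $K$ and are linearly independent over $\Qbar$. Let $Y_k$ be
the Zariski closure in $\bP^{N-1}(\bC)$ of the curve
\begin{equation*}
 s\longmapsto[\mu(\uy_k+s(\uy_{k+1}-\uy_k))].
\end{equation*}
It is contained in the variety attached to $\Xi'$, and in a rational
linear subspace of dimension at most $m$. The point
$[\mu(\uy_{k+1})]$ belongs to $Y_k\cap Y_{k+1}$ and tends to $[\Xi']$.
Applying Proposition \ref{prop:chain} to $\Xi'$ with $q=m+1$, we
conclude that $N\le(m+1)^t$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Theorem B applies because $\lambda_D<1$ for each $D$. This gives (a).
For (b), suppose that $t<n$. We may assume that $\xi_1,\dots,\xi_t$
are algebraically independent. Then the relations between
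$\xi_1,\dots,\xi_{t+1}$ are the multiples of one irreducible
polynomial, say of degree $e$. For $m\ge e$, the monomials of degree
at most $m$ in these $t+1$ numbers span a space of dimension
\begin{equation*}
 \binom{m+t+1}{t+1}-\binom{m-e+t+1}{t+1}
 =\frac{e}{t!}\,m^t+O(m^{t-1}).
\end{equation*}
By Theorem B, it follows that $e\le t!\le(n-1)!$.

The optimality of (a) follows from Proposition
\ref{prop:construction} with $q=2$ and $s=\lceil\log_2(n+1)\rceil$,
and that of (b) from Example \ref{example2} with $s=n-1$.
\end{proof}

\end{document}
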